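# Optimal measurement of fluctuating diffusivity in center-of-mass motion of polymer models from noisy trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnitude and orientation fluctuations of a diffusion tensor can be read from the time-averaged mean-square-displacement (TMSD) tensor, provided that exact positions are recorded much faster than the diffusivity changes. Here both provisos are removed. A filtered fourth-order statistic is introduced that is exactly unbiased for any frame time, motion blur and localization error. Its precision is governed by one parameter, $\delta=\varepsilon^2\tau/\Delta_*$, where $\varepsilon$ and $\tau$ are the amplitude and relaxation time of the fluctuations and $\Delta_*$ is the resolution time of the camera. For $\delta\ll1$, where individual fluctuations cannot be resolved, this statistic is proved to be asymptotically optimal among all methods, including the constant factor. The smallest error in distinguishing two models and the smallest variance of parameter estimates follow explicitly. The TMSD tensor falls short of this limit by a power of the localization error. The results are applied to the Rouse, Zimm and reptation models and to a rigid rod-like polymer.

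## I. Introduction

Single-particle tracking (SPT) usually records the position of a macromolecule but not its conformation or orientation. These hidden variables make the diffusivity of the center of mass (COM) a random function of time [1–3]. The usual probe of such fluctuations is the relative variance of the TMSD, known as the ergodicity-breaking parameter [2,4].

In Ref. [1], Miyaguchi generalized the TMSD to a tensor. He showed that two contractions of its correlation function give the magnitude and orientation correlations of the diffusivity, and that these distinguish four basic polymer models. The derivation assumes error-free positions and a lag time much shorter than the relaxation time of the diffusivity. Exact fourth moments at discrete times were obtained recently for scalar modulations [5]. For anisotropic particles, quartic measures [6,7] and numerical likelihood maximization [8] have been used to detect hidden rotation. These studies do not determine the best precision that any method could reach.

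For a constant diffusivity, that limit is known, including localization error and motion blur [9–11]. For a random parameter, the closest result is due to Carrasco, Hu and Ploberger [12]. They showed that a weakly dependent modulation becomes detectable in $N$ samples at amplitudes of order $N^{-1/4}$, and they built an optimal test from its autocorrelation. Their theory concerns vanishing amplitude and a likelihood that factorizes over samples once the modulation is given. In polymer models, however, the amplitude is fixed, and localization error destroys the factorization.

In this paper, the limit is obtained for a fluctuating diffusion tensor observed with a realistic camera. The central result is a bound showing that, for small $\delta$, the whole probability law of the record is determined by the two-time correlation of the diffusivity. The bound is uniform in the amplitude, relaxation time, frame time and noise level. It therefore covers weak, fast and noise-masked fluctuations together. For an ideal camera and weak amplitude, the resulting test is of the type found in Ref. [12].

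The model is defined in Sec. II. In Sec. III, the statistic is introduced, its optimality is stated, and it is compared with the TMSD tensor. Sections IV–VII treat the polymer models, and Sec. VIII contains a discussion. The proofs are collected in the Appendices.

## II. Langevin equation with fluctuating diffusivity

As in Ref. [1], the $n$-dimensional position obeys

$$
\frac{d\mathbf r}{dt}=\sqrt2\,\mathbf B(t)\cdot\boldsymbol\xi(t),\qquad \mathbf B\cdot\mathbf B^T=D\,[\mathbf I+\mathbf X(t)],\tag{1}
$$

where $\boldsymbol\xi$ is white Gaussian noise independent of $\mathbf B$. The relative fluctuation $\mathbf X$ is stationary with zero mean. Its correlation tensor, which need not be isotropic, is

$$
C_{iji'j'}(t-t')=\langle X_{ij}(t)X_{i'j'}(t')\rangle .
$$

Below, $|\cdot|$ is the Euclidean norm of a vector or tensor, and $\|V\|_p=\langle|V|^p\rangle^{1/p}$. Two conditions are assumed:

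$$
\|\mathbf X(t)\|_{12}\le K_0\varepsilon,\qquad |\mathrm{Cov}(U,V)|\le K_0e^{-t/\tau}\|U\|_2\|V\|_2 .\tag{2}
$$

In the second, $U$ is any function of $\mathbf X$ before time $0$, and $V$ is any function of $\mathbf X$ after time $t$. It holds whenever $\mathbf X$ is a function of a reversible Markov process with longest relaxation time $\tau$. The letters $K$ and $c$ denote positive constants that depend only on $n$ and $K_0$ and may change from line to line.

The camera has frame time $\Delta$, exposure time $t_e\le\Delta$ and localization error $\sigma$ [9]. It reports

$$
\mathbf y_k=\frac1{t_e}\int_{k\Delta-t_e}^{k\Delta}\mathbf r(t)\,dt+\sigma\boldsymbol\eta_k\qquad(k=0,\dots,N),
$$

where the $\boldsymbol\eta_k$ are independent standard Gaussian vectors. The measurement time is $T=N\Delta$. The data are the displacements

$$
\mathbf u_k=\mathbf y_k-\mathbf y_{k-1}=\int h_k(t)\,d\mathbf r(t)+\sigma(\boldsymbol\eta_k-\boldsymbol\eta_{k-1}),
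$$

where $h_k$ is a trapezoid of unit height that vanishes outside $[(k-2)\Delta,k\Delta]$. Given $\mathbf X$, they are Gaussian with covariance

$$
\Sigma_{kl}\,\mathbf I+2D\int h_k(t)h_l(t)\,\mathbf X(t)\,dt .\tag{3}
$$

Here $\Sigma$ is tridiagonal, with $\Sigma_{kk}=2D\Delta(1+x)$ and $\Sigma_{k,k\pm1}=-xD\Delta$. The quantity $x=\sigma^2/(D\Delta)-t_e/(3\Delta)\ge-1/3$ is the reduced localization error [10]. We define

$$
\Delta_*=\Delta\sqrt{1+2x},\qquad \tau_*=\max(\tau,\Delta_*),\qquad \delta=\frac{\varepsilon^2\tau}{\Delta_*}.\tag{4}
$$

The values of $D$ and $\sigma$ are taken as known. Calibration errors are treated in Appendix D.

## III. TMSD tensor and its optimal counterpart

### A. Exact correlation function of TMSD tensor

The TMSD tensor is a quadratic form $\sum_{kl}W_{kl}\mathbf u_k\mathbf u_l$, where $W_{kl}$ is the fraction of lag windows containing both $k$ and $l$. Put $W(t,t')=\sum_{kl}W_{kl}h_k(t)h_l(t')$. Applying Wick's theorem with Eq. (3) and averaging over $\mathbf X$, we obtain its covariance:

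$$
\begin{aligned}
\Phi_{iji'j'}={}&(\delta_{ii'}\delta_{jj'}+\delta_{ij'}\delta_{ji'})\,\mathrm{tr}(W\Sigma W\Sigma)\\
&+4D^2\!\iint\! dt\,dt'\Big\{W(t,t)W(t',t')\,C_{iji'j'}+W(t,t')^2\big[C_{ii'jj'}+C_{ij'ji'}\big]\Big\},
\end{aligned}\tag{5}
$$

with $C$ evaluated at $t-t'$. This tensor counterpart of the scalar formula in Ref. [5] is exact for every lag and camera. For ideal observation with a lag $\Lambda\ll\tau,T$, we have $W(t,t')\simeq(\Lambda-|t-t'|)_+/T$, and the ideal and excess parts of Ref. [1] are recovered to leading order.

### B. Filtered correlation function

Let $\mathbf w_k=\sum_{j\le k}c_{kj}\mathbf u_j$ be the whitened displacements, where $c$ is triangular and $c\Sigma c^T$ is the identity. Put $g_k=\sqrt{2D}\sum_jc_{kj}h_j$. Given $\mathbf X$, the vector $w$ of all components is Gaussian with covariance $I+A$, where

$$
A_{(k,i),(l,j)}=\int g_k(t)g_l(t)X_{ij}(t)\,dt .
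$$

Its fourth cumulant is therefore linear in $C$:

$$
\kappa[C]_{\alpha\beta\gamma\nu}=\langle A_{\alpha\beta}A_{\gamma\nu}+A_{\alpha\gamma}A_{\beta\nu}+A_{\alpha\nu}A_{\beta\gamma}\rangle .
$$

The same linear map defines $\kappa[F]$ for any weight tensor $F(t)$ with the symmetries of $C$. We use weights bounded by a fixed multiple of $\varepsilon^2e^{-|t|/\tau}$, as $C$ itself is. The statistic is

$$
Q[F]=\frac1{24}\,\kappa[F]\cdot{:}w^{\otimes4}{:}
=\frac18\iint dt\,dt'\,F_{iji'j'}(t-t')\,{:}z_i(t)z_j(t)z_{i'}(t')z_{j'}(t'){:}\,.\tag{6}
$$

The colons denote Wick ordering with respect to the standard Gaussian law $\gamma$, which $w$ obeys when $\mathbf X=0$. The filtered velocity

$$
\mathbf z(t)=\sum_kg_k(t)\mathbf w_k=\sqrt{2D}\sum_{kl}h_k(t)(\Sigma^{-1})_{kl}\mathbf u_l
$$

is obtained by solving one tridiagonal system. Under $\gamma$, each of its components has covariance $\Gamma(t,t')=\sum_kg_k(t)g_k(t')$.

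The covariance of $Q[F]$ and $Q[C]$ under $\gamma$ defines an inner product, $(F,C)=\kappa[F]\cdot\kappa[C]/24$. With $\Gamma_{12}=\Gamma(t_1,t_2)$ and so on, it reads

$$
\begin{aligned}
(F,C)=\int d^4t\;F_{iji'j'}(t_1-t_2)\Big[&\tfrac18\,\Gamma_{13}^2\Gamma_{24}^2\,C_{iji'j'}(t_3-t_4)\\
&+\tfrac14\,\Gamma_{13}\Gamma_{32}\Gamma_{24}\Gamma_{41}\,C_{ji'j'i}(t_3-t_4)\Big].
\end{aligned}\tag{7}
$$

We write $\|F\|^2=(F,F)$. Appendix A shows that $\|F\|^2=T\,\mathcal I[F]+O(\delta^2)$, with a rate $\mathcal I[F]\le K\delta^2/\tau_*$ that does not depend on $T$.

**Result 1 (any $\delta$).** *The identity $\langle Q[F]\rangle=(F,C)$ is exact. If also $|\mathbf X|\le K_0$ and $T\ge\tau_*$, then*

$$
\mathrm{Var}\,Q[F]\le K\,(T/\tau_*)\,\delta^2(1+\delta)^2 .\tag{8}
$$

The identity holds because $w$ has unit covariance, so that $\langle{:}w^{\otimes4}{:}\rangle=\kappa[C]$. Equation (8) is proved in Appendix D.

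Thus, if $C=\sum_p\theta_pF_p$, solving $\sum_{p'}(F_p,F_{p'})\hat\theta_{p'}=Q[F_p]$ gives unbiased amplitudes whenever the matrix is invertible. When $(F,C)$ has its natural order $T\delta^2/\tau_*$, the relative error of $Q[F]$ is at most $K(1+1/\delta)\sqrt{\tau_*/T}$. For $\delta\gtrsim1$, this is the order $\sqrt{\tau/T}$ of the sampling error that remains even if $\mathbf X(t)$ is observed directly. The remaining question is whether another method can do better for $\delta\ll1$.

### C. Optimality

Let $P$ be the law of $w$, and let $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. The probability of any event differs between $P$ and $P'$ by at most $H$.

**Result 2.** *There is an explicit law $\tilde P_C$ [Eq. (B1)], which depends on the fluctuations only through $C$ and the scales $\varepsilon,\tau$, such that for $\delta\le1/2$ and $T\ge\tau_*$*

$$
H^2(P,\tilde P_C)\le K\,\frac{T}{\tau_*}\,\delta^3\ln^3\frac1\delta .\tag{9}
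$$

Now consider any sequence of systems and cameras, with $n$ and $K_0$ fixed, along which

$$
\delta\to0,\qquad T\ge\tau_*,\qquad (T/\tau_*)\,\delta^3\ln^3(1/\delta)\to0 .\tag{10}
$$

No other relation among $\varepsilon,\tau,\Delta,t_e$ and $\sigma$ is required. Detection needs $T$ of order $\tau_*/\delta^2$, which lies well inside this range.

**Result 3.** *Assume Eq. (10), and let $P$ and $P'$ be two models satisfying Eq. (2), with correlation tensors $C$ and $C'$. Put $d=\|C-C'\|$.*

*(a) If $\|F\|$ stays bounded away from zero, then $\{Q[F]-(F,C)\}/\|F\|$ is asymptotically standard Gaussian under $P$. If $\|F\|\to0$, the numerator tends to zero in probability.*

*(b) If $d$ stays bounded, then under either model*

$$
\ln\frac{dP}{dP'}=Q[C-C']-\tfrac12\big(\|C\|^2-\|C'\|^2\big)+o_P(1).\tag{11}
$$

*(c) For equally likely models, the smallest error probability over all decision rules is*

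$$
p_{\min}=\tfrac12\,\mathrm{erfc}\!\left(\frac{d}{2\sqrt2}\right)+o(1).\tag{12}
$$

*It is attained by comparing $Q[C-C']$ with $(\|C\|^2-\|C'\|^2)/2$.*

These results are proved in Appendices B and C. An error probability of 5% requires $d^2=10.82$.

Result 3 also settles estimation. Let $C_\theta$ be a family of models whose derivative $\dot C$ is an allowed weight, with $J=\|\dot C\|^2\to\infty$. Suppose that $\|C_{\theta+h}-C_\theta-h\dot C\|\to0$ for $h=O(J^{-1/2})$. Then Eq. (11) becomes

$$
\ln\frac{dP_{\theta+h}}{dP_\theta}=h\{Q[\dot C]-(\dot C,C_\theta)\}-\tfrac12h^2J+o_P(1).
$$

This is local asymptotic normality with Fisher information $J$. By the Hájek–Le Cam theorem [13], no estimator has a local asymptotic minimax squared error below $1/J$. The estimator $\theta+\{Q[\dot C]-(\dot C,C_\theta)\}/J$ attains this variance in distribution, by part (a).

### D. Isotropic case

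For an isotropic system with $n\ge2$,

$$
C_{iji'j'}=\lambda\,\delta_{ij}\delta_{i'j'}+\mu\,(\delta_{ii'}\delta_{jj'}+\delta_{ij'}\delta_{ji'}).
$$

The magnitude and orientation correlations of Ref. [1] are $\phi_1=\lambda+2\mu/n$ and $\phi_2=\lambda+(n+1)\mu$. Define

$$
\chi=\frac{n\phi_1+2\phi_2}{n+2}=\langle X_{11}(t)X_{11}(0)\rangle,\qquad
\Upsilon=\phi_1^2+\frac{2(\phi_2-\phi_1)^2}{(n-1)(n+2)} .
$$

Direct contraction gives $|C|^2=n^2\Upsilon$ and $|C|^2+2C_{iji'j'}C_{ji'j'i}=n(n+2)\chi^2$.

For the rest of the main text, we take $t_e=0$. Away from the ends of the record, $\Gamma(t,t')=a^{|k-l|}/\Delta_*$ for $t$ and $t'$ in frames $k$ and $l$, where $a=(\Delta_*-\Delta)/(\Delta_*+\Delta)$.

Without localization error, $a=0$, and Eq. (7) gives

$$
\Delta\,\mathcal I[C]=\frac{n(n+2)}8\,\chi_0^2+\frac{n^2}4\sum_{k\ge1}\Upsilon_k .\tag{13}
$$

Here $\chi_k$ and $\Upsilon_k$ are formed from $\phi_{1,2}(t-t')$ averaged over two frames that are $k$ apart.

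For $x\to\infty$, we have $\Gamma\to\Delta_*^{-1}e^{-\beta|t-t'|}$ with $\beta=2/\Delta_*$. Let $C(t)=C(0)e^{-\alpha|t|}$ with $\alpha=1/\tau$. Summing over the 24 orderings of the times, the two integrals in Eq. (7) are, per unit time,

$$
\frac{4/\alpha+2/\beta+4/(\alpha+2\beta)}{\Delta_*^4(\alpha+2\beta)^2}
\qquad\text{and}\qquad
\frac{2/\beta+8/(\alpha+\beta)}{\Delta_*^4(\alpha+2\beta)^2}.
$$

With $\rho=\tau/\Delta_*$, it follows that

$$
\Delta_*\,\mathcal I[C]\simeq\frac{n(n+2)\,\rho^2(1+10\rho)}{8(1+2\rho)(1+4\rho)^2}\,\chi(0)^2+\frac{4n^2\rho^5}{(1+2\rho)(1+4\rho)^3}\,\Upsilon(0).\tag{14}
$$

To compare two models, $\phi_1$ and $\phi_2$ are replaced by their differences. In Eq. (14), this requires a common $\tau$.

### E. Crossover

For $\rho\gg1$, the first term of Eq. (7) dominates, and $\Gamma^2$ acts as a delta function. For $\rho\ll1$, it is $C$ that acts as a delta function, with an error $O(\rho\delta^2/\Delta_*)$ in $\mathcal I$. Summing the geometric series for $\Gamma^2$ and $\Gamma^4$, we find for any $x$

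$$
\mathcal I[C]\simeq
\begin{cases}
\dfrac{n^2(1+x)^2}{4\Delta^2(1+2x)^3}\displaystyle\int_0^\infty\Upsilon(t)\,dt&(\rho\gg1),\\[3mm]
\dfrac{n(n+2)(2+4x+x^2)}{16\Delta^3(1+x)(1+2x)^{5/2}}\;\hat\chi^2&(\rho\ll1),
\end{cases}\tag{15}
$$

where $\hat\chi=\int_{-\infty}^\infty\chi\,dt$.

For slow fluctuations, magnitude and orientation contribute separately. For fast ones, only $\hat\chi$ survives, and this is the combination that enters the non-Gaussian parameter [1,2]. Two fast models with equal $\hat\chi$ have $d\to0$ at any fixed multiple of the time needed to detect either of them. By Eq. (12), no method can then tell them apart.

### F. Comparison with TMSD tensor

To use the TMSD tensor, one cuts the record into segments and sums the squared deviations of the tensor from its mean, with either contraction of Ref. [1]. Let $d_{\rm TMSD}$ be the shift in the mean of this sum caused by $\mathbf X$, divided by its standard deviation for $\mathbf X=0$. The same ratio for $Q[C]$ is $\|C\|$.

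**Result 4.** *For $x\ge1$, every lag and every segment length,*

$$
d_{\rm TMSD}^2\le K\,x^{-1/3}\,T\delta^2/\tau_* .\tag{16}
$$

The proof is in Appendix E. For exponential correlations of amplitude $\varepsilon$, Eq. (14) gives $\mathcal I[C]\ge c\,\delta^2/\tau_*$. At large $x$, the TMSD tensor therefore needs a record longer by a factor of at least $c\,x^{1/3}$ to reach the same signal-to-noise ratio. A related loss is known for subsampled estimators of integrated volatility [11,14].

## IV. Rouse model

In this and the next three sections, the models are taken in the form (1), with the correlation functions derived in Ref. [1].

The Rouse chain has $\mathbf X=0$ and serves as the reference. Let $N_*$ be the smallest number of frames with which another model can be distinguished from it with 5% error. For $n=3$, $x=0$ and $\tau\ll\Delta$, Eqs. (12) and (15) give

$$
N_*\simeq5.77\,(\Delta/\hat\chi)^2 .\tag{17}
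$$

Strong localization error multiplies $N_*$ by $4(2x)^{3/2}$. Tracking only two coordinates leaves $\chi$ unchanged and multiplies $N_*$ by $15/8$.

## V. Zimm model

For a fixed chain with a regularized mobility, $\mathbf X$ is bounded. The preaveraged internal modes are Ornstein–Uhlenbeck processes, so Eq. (2) holds with the Zimm time $\tau_1$.

The single-mode approximation of Ref. [1] gives $\phi_1\approx0.0100\,e^{-2|t|/\tau_1}$ and $\phi_2=6\phi_1/5$. Hence $\hat\chi\approx0.0108\,\tau_1$, and

$$
N_*\approx4.9\times10^4\,(\Delta/\tau_1)^2 .
$$

The numerical factor inherits that approximation.

## VI. Discrete reptation model

Here $\mathbf X=3\mathbf p\mathbf p/\langle\mathbf p^2\rangle-\mathbf I$, where $\mathbf p$ is the end-to-end vector. With Poisson-timed steps, the bond sequence is a reversible Markov process. Two copies driven by the same moves coincide once all initial bonds have been lost. Equation (2) therefore holds with $\tau$ of the order of the disengagement time $\tau_d$.

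From $\phi_2=6\phi_1$ and $\int_0^\infty\phi_1\,dt=\pi^2\tau_d/36$ [1,2], we have $\hat\chi=\pi^2\tau_d/6$, and

$$
N_*\simeq2.13\,(\Delta/\tau_d)^2 .
$$

At equal relaxation times, reptation is thus detectable with about $2\times10^4$ times fewer frames than Zimm dynamics.

## VII. Rigid rod-like polymer

For the rod, $\phi_1=0$ and $\phi_2=2\zeta^2e^{-6D_r|t|}$, where $D_r$ is the rotational diffusion coefficient and $\zeta=(D_\parallel-D_\perp)/(D_\parallel+2D_\perp)$. Equation (2) holds with $\tau$ of order $1/D_r$, and $\hat\chi=4\zeta^2/(15D_r)$.

Suppose that $\zeta$ is known and that the rod turns many times per frame. For $n=3$ and $x=0$, the optimal relative standard error of $D_r$ obtained from the COM alone is

$$
\frac1{\sqrt J}\simeq\sqrt{\frac{15}{2N}}\;\frac{D_r\Delta}{\zeta^2},\tag{18}
$$

where $J$ is the information for $\ln D_r$. For a thin rod, $\zeta=1/4$. The error is then $43.8\,D_r\Delta/\sqrt N$, and $N_*\simeq2.08\times10^4(D_r\Delta)^2$. Equation (18) applies for $(D_r\Delta)^2\ll N\ll(D_r\Delta)^3/\ln^3(D_r\Delta)$. If $\zeta$ is unknown, only $\zeta^2/D_r$ is measurable at this order.

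## VIII. Discussion

The TMSD tensor analysis has been extended to arbitrary frame time, exposure and localization error, and replaced by a statistic that is asymptotically optimal for small $\delta$. In that regime, likelihood-based or machine-learning methods cannot improve on Eq. (12). Correlations of the diffusivity beyond $C$ are undetectable throughout the range (10).

The proofs also apply to a collection of independent records, each longer than $\tau_*$. The blocks of Appendix B are then formed within each record, $T$ is the total duration, and the inner products add.

Several limitations remain. The optimal constants are asymptotic, and the constant in Eq. (9) has not been optimized. No simulations are reported, so the accuracy at moderate $\delta$ is untested. For $\delta\gtrsim1$, only the order of the error is established. Finally, as in Ref. [1], the diffusivity is assumed independent of the thermal noise. Translation–rotation coupling violates this assumption, and power-law memory violates Eq. (2). Both require a separate analysis.

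## Appendix A: Locality of whitened data

Put $v=\sqrt{2D\Delta}/(1-a)$, so that $\Sigma_{kk}=v^2(1+a^2)$ and $\Sigma_{k,k\pm1}=-av^2$. The Cholesky recursion gives

$$
c_{kj}=\frac{a^{k-j}}{v}\,\frac{1-a^{2j}}{\sqrt{(1-a^{2k})(1-a^{2k+2})}} .\tag{A1}
$$

The last factor lies between $1-a^{2j}$ and $1$. Since $\Delta\le\sqrt3\Delta_*$, we have $|a|\le e^{-\Delta/2\Delta_*}$. Also $1-a\le2\Delta/\Delta_*$. Thus $g_k(t)=0$ for $t>k\Delta$, and otherwise

$$
|g_k(t)|\le K\Delta^{1/2}\Delta_*^{-1}e^{-(k\Delta-t)/2\Delta_*}.
$$

Group the frames into cells $I=1,\dots,M$ of $\lceil\tau_*/\Delta\rceil$ frames each, so that $M\le KT/\tau_*$. The same labels denote the corresponding time intervals, with cell $0$ preceding $t=0$. For $t,t'$ in cell $S\le I$, the kernel $\Gamma_I(t,t')=\sum_{k\in I}g_k(t)g_k(t')$ obeys

$$
|\Gamma_I(t,t')|\le K\Delta_*^{-1}e^{-|t-t'|/2\Delta_*}\,e^{-(I-S)} .\tag{A2}
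$$

It vanishes for $S>I$.

Let $\mathcal F_t$ denote the history of $\mathbf X$ up to $t$. Interpolating Eq. (2) with the trivial $L^\infty$ bound gives $\|\langle\mathbf X(t')|\mathcal F_t\rangle\|_{12}\le K\varepsilon e^{-c(t'-t)/\tau}$. For a deterministic $f$, let $Y_k$ be the integral of $fX_{ij}$ over $[(k-1)\tau,k\tau]$, and write

$$
Y_k=\sum_{r\ge0}\big\{\langle Y_k|\mathcal F_{(k-r)\tau}\rangle-\langle Y_k|\mathcal F_{(k-r-1)\tau}\rangle\big\}.
$$

For fixed $r$, the summands are martingale differences in $k$. Their $L^{12}$ norms are at most $K\varepsilon e^{-cr}(\tau\int f^2)^{1/2}$, with the integral over the $k$th interval. Burkholder's inequality [15] and summation over $r$ yield

$$
\Big\|\int fX_{ij}\,dt\Big\|_{12}^2\le K\varepsilon^2\tau\int f^2dt .\tag{A3}
$$

Let $A_{IJ}$ be the submatrix of $A$ for cells $I$ and $J$, and let $A^S_{IJ}$ be the contribution from times in cell $S$. If $\tau\le\Delta_*$, applying Eq. (A3) to each element gives

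$$
\|A^S_{IJ}\|_{12}^2\le K\varepsilon^2\tau\int_S\Gamma_I(t,t)\Gamma_J(t,t)\,dt .
$$

If $\tau>\Delta_*$, we use instead

$$
|A^S_{IJ}|^2=\iint_S\Gamma_I\Gamma_J\,\mathbf X(t){:}\mathbf X(t')\le K\Delta_*^{-1}e^{-(I-S)-(J-S)}\int_S|\mathbf X|^2dt .
$$

In both cases,

$$
\|A^S_{IJ}\|_{12}\le K\delta^{1/2}e^{-c(I-S)-c(J-S)},\qquad \|A_{IJ}\|_{12}\le K\delta^{1/2}e^{-c|I-J|}.\tag{A4}
$$

Next consider one pairing in $\kappa[F]_{I_1I_2I_3I_4}$, with its two times in cells $S$ and $S'$. Its squared norm is a quadratic form in $F$ with kernel $\Gamma_{I_1}\Gamma_{I_2}\otimes\Gamma_{I_3}\Gamma_{I_4}$. Apart from the cell factors in Eq. (A2), it is at most $K\Delta_*^{-4}(\iint|F|)^2$ and at most $K\Delta_*^{-2}\iint|F|^2$, with integrals over $S\times S'$. We use the first bound for $\tau\le\Delta_*$ and the second otherwise. Either gives $K\delta^2e^{-c|S-S'|}$. Summing over $S$ and $S'$,

$$
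|\kappa[F]_{I_1I_2I_3I_4}|\le K\delta\,e^{-c(\max I_r-\min I_r)} .\tag{A5}
$$

By Eq. (A1), the filter approaches its stationary form $a^{k-j}/v$ exponentially on the scale $\Delta_*$. Together with Eq. (A5), this gives $\|F\|^2=T\mathcal I[F]+O(\delta^2)$ and $\mathcal I[F]\le K\delta^2/\tau_*$.

## Appendix B: Derivation of Result 2

### 1. Approximating law

Group the cells into blocks $b=1,2,\dots$ of $\ell$ cells, where $\ell$ is a multiple of three close to $K_1\ln(1/\delta)$. The constant $K_1$ is chosen so that every factor $e^{-c\ell}$ below is at most $\delta^3$. Put $s^2=\delta\ell$. We may assume that $s$ and $M\delta^3$ are small, since otherwise Eq. (9) is trivial.

Let $w^{(b)}$ be the data in block $b$. Let $q_b[F]$ be the part of $Q[F]$ whose indices all lie in blocks $b-1$ and $b$, with at least one in block $b$. Its $\gamma$-average over $w^{(b)}$ vanishes.

We use Gaussian hypercontractivity [16]: for $p\ge2$, a homogeneous Wick polynomial of degree $r$ has $L^p(\gamma)$ norm at most $(p-1)^{r/2}$ times its $L^2(\gamma)$ norm. By Eq. (A5), each fixed $L^p(\gamma)$ norm of $q_b$ is then $O(s^2)$.

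Define $\tilde q_b$ as $q_b1_{\{|q_b|\le1/4\}}$ minus its $\gamma$-average over $w^{(b)}$. Then $|\tilde q_b|\le1/2$, and $q_b-\tilde q_b=O(s^8)$ in each fixed $L^p(\gamma)$. The approximating law is the Markov chain

$$
d\tilde P_C=\prod_b\big(1+\tilde q_b[C]\big)\,d\gamma .\tag{B1}
$$

We use the following chain rule [17], valid for any two laws of a finite sequence:

$$
H^2(P,\tilde P)\le7\sum_b\big\langle H^2\big(P(\cdot|w^{(<b)}),\tilde P(\cdot|w^{(<b)})\big)\big\rangle_P .\tag{B2}
$$

It suffices to bound each summand by $K(s^6+M\delta^6)$, because $M^2\delta^6\le M\delta^3$.

### 2. Conditioning on the remote past

Let $\mathcal W$ denote blocks $b-1$ and $b$, and let $\mathcal P$ denote all earlier blocks, which end at time $t_0$. Let $\mathcal G$ consist of $w_{\mathcal P}$ and $\mathcal F_{t_0}$. For $b\le2$, $\mathcal G$ is empty. Since $H^2$ is convex, conditioning additionally on $\mathcal G$ can only increase the summand in Eq. (B2). This device goes back to Birch [18].

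The filter is causal, so $A_{\mathcal{PP}}$ and $A_{\mathcal{WP}}$ are determined by $\mathcal F_{t_0}$. In particular, $w_{\mathcal P}$ carries no further information about $\mathbf X$ once $\mathcal F_{t_0}$ is given.

Let $\mathcal E$ be the event $\|A_{\mathcal{PP}}\|_{\rm op}\le1/2$. The operator norm is at most $\max_I\sum_J|A_{IJ}|$. Equation (A4) and Markov's inequality thus give $\mathrm{Prob}(\mathcal E^c)\le KM\delta^6$. On $\mathcal E^c$ we use $H^2\le2$. All averages below are restricted to $\mathcal E$.

Given $\mathbf X$ and $w_{\mathcal P}$, the vector $w_{\mathcal W}$ is Gaussian with mean $\mathbf m$ and covariance $I+A_{\mathcal{WW}}-A'$, where

$$
\mathbf m=A_{\mathcal{WP}}(I+A_{\mathcal{PP}})^{-1}w_{\mathcal P},\qquad A'=A_{\mathcal{WP}}(I+A_{\mathcal{PP}})^{-1}A_{\mathcal{PW}} .
$$

Both are determined by $\mathcal G$. Given $\mathbf X$ alone, $\mathbf m$ is centered Gaussian with covariance $A'$. Hence Eq. (A4) implies

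$$
Z:=2|\mathbf m|+|A_{\mathcal{WW}}|+|A'|,\qquad \|Z\|_6\le Ks .\tag{B3}
$$

It also implies that the rows of $\mathbf m$ and $A'$ in block $b$ are $O(e^{-c\ell})$ in $L^6$.

### 3. Expansion of the conditional density

Put $U=\mathbf m\cdot w+\frac12w\cdot(A_{\mathcal{WW}}-A')\cdot w$, with $w=w_{\mathcal W}$. A homogeneous Wick polynomial of degree $r$ has $L^2(\gamma)$ norm at most $\sqrt{r!}$ times the norm of its coefficient tensor. Using hypercontractivity and $\sqrt{(2j)!}\le2^jj!$, we obtain

$$
\|{:}U^j{:}/j!\|_{L^p(\gamma)}\le[(p-1)Z]^j .\tag{B4}
$$

For $Z\le1/10$, the series $\sum_j{:}U^j{:}/j!$ therefore converges in $L^6(\gamma)$. It is the density of the conditional Gaussian law relative to $\gamma$, because the two have the same moment generating function.

When $Z>1/10$, we replace that law by $\gamma$. By Eq. (B3) and the triangle inequality for $H$, this costs at most $Ks^6$ in the bound for the summand.

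Let $L$ be the resulting density averaged over $\mathbf X$ given $\mathcal G$, and let $L_1$ be its marginal on block $b-1$. The marginal has the same expansion with $U_1=U|_{w^{(b)}=0}$. Write $V=U-U_1$, and let $\mathbb E_{\mathcal G}$ denote the conditional mean of the coefficients. Equation (B4) gives

$$
L-L_1={:}\mathbb E_{\mathcal G}V{:}+\tfrac12{:}\mathbb E_{\mathcal G}[V(U+U_1)]{:}+O(\mathbb E_{\mathcal G}Z^3)\quad\text{in }L^2(\gamma),\tag{B5}
$$

$$
\|L_1-1\|_{L^6(\gamma)}\le K\,\mathbb E_{\mathcal G}Z .\tag{B6}
$$

The remainder in Eq. (B5) also covers the discarded event, on which $Z+Z^2\le KZ^3$.

For $b\le2$, the first two terms of Eq. (B5) are exactly $q_b[C]$. For $b\ge3$, let $t_1<t_2$ divide block $b-1$ into thirds. We estimate the coefficient tensors of the polynomials in three steps.

1. Every monomial of $V$ has an index in block $b$. By Eq. (A4) and the remark after Eq. (B3), $V=V^++O(e^{-c\ell})$ in $L^4$. Here $V^+$ is the contribution of $A_{\mathcal{WW}}$ from times after $t_2$.
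2. By Eq. (2), the conditional mean of $V^+$ given $\mathcal G$ and $\mathcal F_{t_1}$ is $O(e^{-c\ell})$ in $L^2$. By interpolation with $L^{12}$, the same holds in $L^4$. Thus $\mathbb E_{\mathcal G}V$ is $O(e^{-c\ell})$ in $L^2$. So is the conditional mean of $V^+$ times the part of $U+U_1$ determined by $\mathcal G$ and $\mathcal F_{t_1}$.
3. The remaining product depends only on $\mathbf X$ after $t_1$. By Eq. (2), its mean given $\mathcal G$ equals its unconditional mean up to $O(e^{-c\ell})$ in $L^2$.

The same splitting applies to the unconditional mean with $\mathbf m=A'=0$, which is $q_b[C]$. Consequently,

$$
\big\langle\|L-L_1-q_b[C]\|^2_{L^2(\gamma)}\big\rangle\le Ks^6 .\tag{B7}
$$

### 4. Hellinger distance

The conditional squared distance, averaged over $w^{(b-1)}$, is

$$
\int\Big[\sqrt L-\sqrt{L_1(1+\tilde q_b)}\Big]^2d\gamma\le4\|L-L_1(1+\tilde q_b)\|^2_{L^2(\gamma)}+\gamma(L_1<\tfrac12).
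$$

The inequality follows by splitting the integral at $L_1=1/2$. We write

$$
L-L_1(1+\tilde q_b)=(L-L_1-q_b)+(q_b-\tilde q_b)-(L_1-1)\tilde q_b .
$$

Each term has mean square at most $Ks^6$, by Eqs. (B3), (B6) and (B7) and Hölder's inequality. Also, $\gamma(L_1<1/2)\le2^6\|L_1-1\|^6_{L^6(\gamma)}$ has mean at most $Ks^6$. This proves Eq. (9).

## Appendix C: Derivation of Result 3

Under Eq. (10), $Ms^6\to0$. By Result 2, we may therefore work with $\tilde P_C$ and $\tilde P_{C'}$. Their transition densities lie between $1/2$ and $3/2$, which has three consequences.

- The joint density of any four blocks is at most $(3/2)^4$.
- The chain forgets its state with probability at least $1/2$ at each step. The covariance inequality for uniformly mixing sequences [15] then gives $\mathrm{Var}\sum_b\psi_b\le K\sum_b\mathrm{Var}\,\psi_b$ for any functions $\psi_b(w^{(b-1)},w^{(b)})$.
- The density of one block, or of two adjacent blocks, is $1+O(s^2)$ in $L^2(\gamma)$.

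Put $f_b=q_b[F]$ and $n_b=\|f_b\|_{L^2(\gamma)}\le Ks^2$. Terms of $Q[F]$ not contained in any $f_b$ span more than $\ell$ cells. By Eq. (A5) and the first property, their sum is $O(M\delta e^{-c\ell})=o(1)$ in $L^2$. Likewise,

$$
\sum_bn_b^2=\|F\|^2+o(1),\qquad\sum_b\int f_b\,q_b[C]\,d\gamma=(F,C)+o(1).
$$

The conditional mean of $f_b$ given the past is $\bar f_b=\int f_b\,\tilde q_b[C]\,d\gamma(w^{(b)})$. It has norm $O(s^2n_b)$. By the third property, its expectation is $\int f_bq_b[C]\,d\gamma+O(s^4n_b)$. The second property now gives

$$
\sum_b\bar f_b=(F,C)+O\big(\sqrt M s^4\|F\|\big)+O_P\big(s^2\|F\|\big)+o(1),
$$

and $\sqrt Ms^4\to0$.

The martingale differences $e_b=f_b-\bar f_b$ satisfy $\langle e_b^2\rangle=n_b^2[1+O(s^2)]$ and $\langle e_b^4\rangle\le Ks^4n_b^2$. If $\|F\|$ is bounded away from zero, then $\sum_be_b^2/\|F\|^2\to1$ in probability and $\sum_b\langle e_b^4\rangle/\|F\|^4\to0$. The martingale central limit theorem [15] proves the first claim of (a). The same variance bounds prove the second.

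For (b), take $F=C-C'$, and write $\tilde q_b=\tilde q_b[C]$ and $\tilde q_b'=\tilde q_b[C']$. Then

$$
\ln\frac{1+\tilde q_b}{1+\tilde q_b'}=(\tilde q_b-\tilde q_b')-\tfrac12(\tilde q_b^2-\tilde q_b'^2)+O\big(|\tilde q_b-\tilde q_b'|(\tilde q_b^2+\tilde q_b'^2)\big).
$$

We sum over $b$, using $\tilde q_b-\tilde q_b'=f_b+O(s^8)$.

- The first terms give $Q[F]+o_P(1)$.
- The sum of $\tilde q_b^2-\tilde q_b'^2$ has mean $(F,C+C')+O(\sqrt Ms^4d)+o(1)$ and variance $O(s^4d^2)+o(1)$.
- The remainders give $O(\sqrt Ms^4d)+o(1)$ in $L^1$.

This proves Eq. (11) for the approximating laws. By (a), the log-likelihood ratio is asymptotically Gaussian with mean $\pm d^2/2$ and variance $d^2$, so these laws are mutually contiguous [13]. Result 2 then transfers Eq. (11) to $P$ and $P'$.

For (c), pass to a subsequence on which $d$ converges in $[0,\infty]$. For a finite positive limit, the claim follows from the Neyman–Pearson lemma. If $d\to0$, the likelihood ratio tends to one, and every rule has error $1/2+o(1)$. If $d\to\infty$, the error of the stated rule vanishes by (a).

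## Appendix D: Variance and calibration

Write $\kappa=\kappa[F]$. Wick ordering with respect to the conditional covariance $I+A$ gives

$$
Q=\tfrac1{24}\kappa\cdot{:}w^{\otimes4}{:}_{I+A}+\tfrac14(\kappa\cdot A)\cdot{:}w^{\otimes2}{:}_{I+A}+\tfrac18\kappa\cdot(A\otimes A).\tag{D1}
$$

The matrix $\int g_kg_l\,dt$ is at most the identity. Hence $|\mathbf X|\le K_0$ implies $\|I+A\|_{\rm op}\le1+K_0$. By Eqs. (A4) and (A5), the mean conditional variance is at most

$$
K\big(|\kappa|^2+\langle|\kappa\cdot A|^2\rangle\big)\le KM(\delta^2+\delta^3).
$$

The last term of Eq. (D1) is a sum of variables $Y_{SS'}=\kappa\cdot(A^S\otimes A^{S'})/8$, with $\|Y_{SS'}\|_2\le K\delta^2e^{-c|S-S'|}$. For fixed $j$, Eq. (2) gives

$$
\mathrm{Var}\sum_SY_{S,S+j}\le K(1+|j|)M\delta^4e^{-2c|j|}.
$$

Summing the standard deviations over $j$ gives a variance of at most $KM\delta^4$. This proves Eq. (8).

Suppose next that $Q'$ is computed with values $D'$ and $\sigma'$ that are fixed or come from an independent calibration. The whitened data become $Gw$ for a matrix $G$, and we put $GG^T=I+E$. The coefficient tensor becomes $\kappa'=(D'/D)^2G^{\otimes4}\kappa$.

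Apply Eq. (D1) under $\gamma$, with $E$ in place of $A$. In terms of $w$, the quartic coefficient is $(D'/D)^2(G^TG)^{\otimes4}\kappa$. By Eq. (A5), $\kappa$ has norm at most $K\delta$ as an operator on matrices. For small $\|E\|_{\rm op}$ and $|D'/D-1|$, it follows that

$$
\|Q'-Q\|_{L^2(\gamma)}\le K\big\{(\|E\|_{\rm op}+|D'/D-1|)\,\|F\|+\delta|E|+\delta|E|^2\big\}.
$$

Assume Eq. (10), with $\|F\|$ and $\|C\|$ bounded. Then $P$ is contiguous to $\gamma$. Hence $Q'-Q=o_P(1)$ whenever $D'/D\to1$, $\|E\|_{\rm op}\to0$ and $\delta|E|^2\to0$. The last condition is mild, since errors at the Cramér–Rao level of a record of length $T$ correspond to $|E|=O(1)$.

## Appendix E: Derivation of Result 4

Consider a segment of $R$ displacements and a lag of $m\le R$ frames. It contains $R'=R-m+1$ windows. Put $m'=\min(m,R')$, and let $\mathbf Y$ be the TMSD tensor without the factor $1/R'$.

Then $W(t,t')$ counts the windows containing both times. Thus $W(t,t')^2\le W(t,t)W(t',t')$ and $\int W(t,t)^2dt\le m'mR'\Delta$. By Eq. (5), the shift of either contraction is at most

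$$
KD^2\varepsilon^2\min(\tau,R\Delta)\,m'mR'\Delta .
$$

For $\mathbf X=0$, $\mathrm{Var}\,Y_{11}$ is twice the sum of the squared covariances of all pairs of window displacements. At least $cR'm'$ pairs overlap by $m/2$ frames or more, and each diagonal covariance exceeds $2\sigma^2=2xD\Delta$. Therefore

$$
\mathrm{Var}\,Y_{11}\ge cD^2\Delta^2R'(m'm^2+x^2).
$$

The variance of either squared deviation is at least $2(\mathrm{Var}\,Y_{11})^2$. To see this, keep only the quartic Wick component in the first Cartesian coordinate. If $Y_{11}$ has eigenvalues $\lambda_r$ as a quadratic form in standard Gaussians, this component has variance $8(\sum\lambda_r^2)^2+16\sum\lambda_r^4$, whereas $\mathrm{Var}\,Y_{11}=2\sum\lambda_r^2$.

There are at most $N/R$ disjoint segments, and they are independent for $\mathbf X=0$. Using $m'\le m$, we obtain

$$
d_{\rm TMSD}^2\le K\,\frac NR\,\frac{\varepsilon^4\min(\tau,R\Delta)^2}{\Delta^2}\,\frac{m^4}{(m^3+x^2)^2}.
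$$

The factor $\min(\tau,R\Delta)^2/R$ is at most $\tau\Delta$ and at most $\tau^2/m$. Moreover, $m^2/(m^3+x^2)\le x^{-2/3}$ and $m^3/(m^3+x^2)^2\le x^{-2}$. Hence

$$
d_{\rm TMSD}^2\le KN\varepsilon^4\min\!\left(\frac{\tau}{\Delta\,x^{4/3}},\ \frac{\tau^2}{\Delta^2x^2}\right).
$$

For $x\ge1$, $T\delta^2/\tau_*$ is comparable to $N\varepsilon^4\min\big(\tau/(\Delta x),\ \tau^2/(\Delta^2x^{3/2})\big)$. Equation (16) follows.
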